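\documentclass[aip,amsfonts,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact finite-size scaling for the hybrid synchronization transition of Kuramoto oscillators with degree-frequency correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuramoto oscillators whose natural frequencies equal their degrees undergo a hybrid synchronization transition on annealed scale-free networks with degree exponent three. The correlation length exponent of this transition has been available only as a machine learning estimate, $1/\bar\nu=0.378\pm0.021$. Here, we determine it exactly. We prove that the normalized transition point of $N$ oscillators is $\bar k^2/4+O(N^{-1/2})$, where $\bar k$ is the mean degree of the sample in units of the minimum degree. For independently drawn degrees, the transition point is asymptotically Gaussian with width $\sqrt{\ln N/N}$. For regularly sampled degrees, it is shifted by $\zeta(1/2)N^{-1/2}$. Thus $\bar\nu=2$, with a logarithmic correction in the first case. The result holds for the onset of complete locking, and also for the smallest coupling at which any solution of the $N$ equations of motion can sustain a steady macroscopic order parameter. The second statement rests on a sum rule for driven oscillators and does not assume Kuramoto's self-consistency equation. We also obtain the scaling function of the order parameter in the locked state.
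\end{abstract}

\maketitle

\begin{quotation}
A finite population of oscillators synchronizes at a coupling slightly different from that of an infinite one. For a hybrid transition on scale-free networks, the size of this difference has so far been estimated by training a neural network. We calculate it from the equations of motion. To leading order it is fixed by a single number, the mean degree of the sample. It decays as $N^{-1/2}$, up to a logarithmic factor produced by the hubs, rather than as the estimated $N^{-0.378}$.
\end{quotation}

\section{Introduction}

Populations of oscillators, from neurons to the generators of a power grid, can pass from disorder to a common rhythm gradually or abruptly. The Kuramoto model (KM)~\cite{Kuramoto} is the standard setting for classifying these changes. Besides continuous and first-order transitions, it has a hybrid synchronization transition (HST), at which the order parameter jumps and then grows with a critical singularity. The HST was found for flat frequency distributions~\cite{Pazo,Basnarkov}. It also arises when each natural frequency equals the degree of its node, a model introduced in Ref.~\onlinecite{Gomez}. On annealed scale-free networks with degree exponent $\gamma=3$, this model has an HST with critical coupling $K_c=4/\pi$, jump $r_c=\pi/4$, and exponent $\beta=2/3$~\cite{Coutinho}.

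In a system of size $N$, a transition is displaced and rounded over a range $N^{-1/\bar\nu}$ of couplings. For the continuous transition with random frequencies, $\bar\nu=5/2$~\cite{Hong07}, and the exponent changes when the frequencies are sampled regularly~\cite{Hong15,Park}. The threshold for complete locking of globally coupled oscillators is also well understood~\cite{Aeyels,Mirollo}, including its size dependence for evenly spaced~\cite{Pazo,Ottino,Coletta}, Gaussian~\cite{Bronski}, and random-matrix~\cite{Kovacik} frequencies. These results do not cover the degree-frequency correlated model, whose frequencies have infinite variance and also set the couplings. Moreover, complete locking is only part of the problem. Near the HST of a flat distribution, finite systems remain for long times in partially synchronized states, which have been described by a self-consistency equation and its effective potential~\cite{Song20}.

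Recently, Song, Choi, and Kahng~\cite{Song21} applied a machine learning (ML) classifier~\cite{Carrasquilla} to phase snapshots of the $\gamma=3$ model. From the crossing point of its two outputs, they obtained $1/\bar\nu=0.378\pm0.021$. We know of no later determination of this exponent.

In this paper, we prove that $\bar\nu=2$ and find the limiting law of the transition point. We use two definitions of that point: the onset of complete locking, and the onset of steady synchronization of any macroscopic amplitude. The two agree to within the required accuracy. The main step is to exclude partially synchronized solutions below the locking threshold. Their order parameter is expected to fluctuate by as much as the shift we wish to compute, so an estimate that is linear in these fluctuations would not suffice. We derive a sum rule in which they enter quadratically.

Section~\ref{sec:tools} develops our two tools, an estimate for sums over degrees and the sum rule. Section~\ref{sec:trans} locates the two transition points. Section~\ref{sec:fss} gives the scaling laws and compares them with the ML estimate, and Sec.~\ref{sec:concl} concludes. Two technical steps are carried out in the Appendices.

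\section{Analytical approaches}\label{sec:tools}

\subsection{Sums over degree sequences}\label{sec:sums}

We take the degree distribution $P_d(k)=2k^{-3}$ for real $k\ge1$. Another minimum degree would only change the unit of time. In \emph{random sampling}, $k_1,\dots,k_N$ are drawn independently from $P_d$. In \emph{regular sampling}, $k_i=(N/i)^{1/2}$, as for the weights of the static model~\cite{Goh}. We write $\bar k=N^{-1}\sum_ik_i=2+\delta$.

The letter $C$ denotes positive constants. For random sampling, all $O$ and $o$ estimates hold in probability. The exceptional events depend only on the degrees, so each estimate holds for all trajectories at once.

The variable $x=1-2/k$ turns $kP_d(k)\,dk$ into $dx$ on $[-1,1]$~\cite{Coutinho}. We give oscillator $i$ the weight $k_i/N$ and define
\begin{gather*}
[f]=\frac1N\sum_ik_if(x_i),\\
D(x)=\frac1N\sum_{x_i\le x}k_i-(1+x),\qquad d_N=\|D\|_{5/2},
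\end{gather*}
where $\|\cdot\|_p$ is the $L^p$ norm on $[-1,1]$. Integration by parts gives
\begin{equation}
[f]=\int_{-1}^1f\,dx+f(1)\,\delta-\int_{-1}^1Df'\,dx .
\label{eq:sample}
\end{equation}
By H\"older's inequality, the last term is at most $d_N\|f'\|_{5/3}$ in modulus. The term $f(1)\delta$ isolates the effect of the hubs.

For random sampling, the second moment of $k$ truncated at $\kappa$ is $U(\kappa)=2\ln\kappa$. When $U$ is slowly varying and $NU(b_N)/b_N^2\to1$, the centered sum divided by $b_N$ is asymptotically standard normal~\cite{Feller}. Here $b_N=\sqrt{N\ln N}$. Next, Rosenthal's inequality~\cite{Rosenthal} bounds $\mathbb E|\sum Y_i|^p$, for independent centered variables and $p\ge2$, by $C_p\{(\sum\mathbb EY_i^2)^{p/2}+\sum\mathbb E|Y_i|^p\}$. With $\kappa=2/(1-x)$, it yields
\[
\mathbb E|D(x)|^{5/2}\le C\{(N^{-1}\ln\kappa)^{5/4}+N^{-3/2}\kappa^{1/2}\},
\]
which is integrable in $x$. Therefore,
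\begin{equation}
\sqrt{N/\ln N}\;\delta\Rightarrow\mathcal N(0,1),\qquad d_N=O(N^{-1/2}).
\label{eq:random}
\end{equation}

For regular sampling, comparison of $\sum i^{-1/2}$ with an integral gives $|D(x)|\le C\min\{N^{-1/2},N^{-1}(1-x)^{-1}\}$. Hence $\|D\|_2=O(N^{-3/4})$. With the Euler--Maclaurin formula for $\bar k$, we also have
\begin{equation}
\delta=\zeta(\tfrac12)N^{-1/2}+O(N^{-1}),\qquad d_N=O(N^{-7/10}).
\label{eq:regular}
\end{equation}

In both cases, the weight of a subinterval of $[-1,1]$ converges uniformly to its length. For a prescribed $h\ge N^{-1/2}$, the weight of $\{|x|\ge1-h\}$ is $O(h)$. For random sampling, these facts follow from the law of large numbers and Markov's inequality.

The functions to be summed are built from $S_\alpha(x)=\sqrt{x^2-\alpha^2}$, taken analytic in the upper half-plane with $S_\alpha\simeq x$ at infinity. On the real axis, $S_\alpha=v_\alpha+i\sigma_\alpha$, where
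\[
v_\alpha=\operatorname{sgn}(x)\sqrt{(x^2-\alpha^2)_+},\qquad
\sigma_\alpha=\sqrt{(\alpha^2-x^2)_+}.
\]
On bounded sets, $|S_\alpha'|\le C\sum_\pm|x\pm\alpha|^{-1/2}$. Thus, for each $p<2$, $S_\alpha'$ is bounded in $L^p$ on bounded horizontal segments, uniformly in $\alpha$.

For a frequency $\Omega$, let $\xi=1-\Omega/k=1-\Omega(1-x)/2$. Uniformly for $0<a\le3$ and $|\Omega-2|\le1/2$, Eq.~\eqref{eq:sample} gives
\begin{align}
[\sigma_a(\xi)]&=\frac2\Omega\int_{1-\Omega}^1\sigma_a(t)\,dt+\sigma_a(1)\,\delta+O(d_N)
\label{eq:sigma}\\
&\le\pi a^2/\Omega+O(d_N+|\delta|^{3/2}).
\label{eq:sigmabound}
\end{align}
For the inequality, note that $\sigma_a$ has total integral $\pi a^2/2$. If $a>1$, the part beyond $t=1$ is missing. By concavity, that part is at least $(a-1)\sigma_a(1)/2\ge\sigma_a(1)^3/8$. Finally, $\sigma|\delta|-\sigma^3/10\le C|\delta|^{3/2}$ for all $\sigma\ge0$.

\subsection{Sum rule for driven oscillators}\label{sec:rule}

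Consider an oscillator driven by a given smooth complex field $A(t)$ for $0\le t\le T$:
\begin{equation}
\dot\theta=k\{1+\im(Ae^{-i\theta})\}.
\label{eq:driven}
\end{equation}
Angular brackets denote time averages over this interval. In this subsection we assume $|A|<1$ and put $m(t)=\sqrt{1-|A|^2}$.

We use two known ideas. The first is that Eq.~\eqref{eq:driven} generates M\"obius maps of the unit disk~\cite{OA,Marvel}. The second comes from spectral theory: the rotation number and the Lyapunov exponent are the two parts of one analytic function~\cite{JM}. Here, Eq.~\eqref{eq:driven} is the phase equation of a canonical system~\cite{Remling} whose spectral parameter is the degree.

The variable $z=e^{i\theta}$ obeys
\begin{equation}
\dot z=k\{iz+(A-A^*z^2)/2\}.
\label{eq:riccati}
\end{equation}
Let $z_k(t)$ be the solution with $z_k(0)=0$, and allow $k$ to be complex. On $|z|=1$, we have $d\ln|z|/dt=-\{1+\im(Az^*)\}\im k$. Hence $z_k$ stays in the disk when $\im k\ge0$. The response function
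\begin{equation}
F=1+i\av{A^*z_k}
\end{equation}
is therefore analytic on the closed upper half-plane, with $|F-1|\le1$. We usually regard it as a function of $x$, which also ranges over the upper half-plane. It has three properties.

(i) For real $k$, the mean value property shows that $z_k(t)$ is the mean of $e^{i\theta(t)}$ over uniform initial phases. Thus $\rho=k\re F$ is the corresponding mean of $\av{\dot\theta}$. Trajectories do not cross, so each of them satisfies
\begin{equation}
|\av{\dot\theta}-k\re F|\le2\pi/T.
\label{eq:rot}
\end{equation}
The right-hand side of Eq.~\eqref{eq:driven} increases with $k$, and therefore so does $\rho$.

(ii) For real $k$, Eq.~\eqref{eq:riccati} gives
\[
k\im F=-T^{-1}\ln\{1-|z_k(T)|^2\}\ge0 .
\]
Linearization of Eq.~\eqref{eq:driven} gives
\[
k\av{\re(A^*e^{i\theta})}=-T^{-1}\ln\{\partial\theta(T)/\partial\theta(0)\}.
\]
A M\"obius map sending $0$ to $z$ has derivative at least $(1-|z|)/(1+|z|)\ge(1-|z|^2)/4$ on the circle. Hence every trajectory satisfies
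\begin{equation}
k\av{\re(A^*e^{i\theta})}\le k\im F+T^{-1}\ln4 .
\label{eq:lyap}
\end{equation}

(iii) As $x\to\infty$, that is, $k\to0$, we have $F=1+O(1/x)$. For $k=i\lambda$ with $\lambda>0$, Eq.~\eqref{eq:riccati} factorizes as
\[
\dot z=-\tfrac12\lambda(1+m)(z-\hat z)(1-\hat z^*z),\qquad \hat z=\frac{iA}{1+m}.
\]
The real part of the last factor is at least $1-\max|\hat z|>0$. Thus $z_k(t)\to\hat z(t)$ for $t>0$ as $\lambda\to\infty$, and $F\to\av m$. A bounded analytic function has the same limit along all nontangential directions (Lindel\"of's theorem~\cite{Garnett}). So $F\to\av m$ as $x\to1$ nontangentially.

Now choose any $0<\alpha<1$, and put
\begin{gather}
\mu=\sqrt{1-\alpha^2},\qquad c=\pi(1+\mu)/4,\nonumber\\
H(x)=\im\{(1+ic)(F(x)-1)\}.
\end{gather}
The sum rule is the inequality
\begin{equation}
\int_{-1}^1H\,dx\le\frac\pi2\av{|A|^2}+\frac\pi2\av{(m-\mu)^2}.
\label{eq:rule}
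\end{equation}

To prove it, we introduce the multiplier
\begin{equation}
Q(x)=1+\frac{S_\alpha(x)}{1-x}+\frac c\pi\ln\frac{S_\alpha(x)-\mu}{S_\alpha(x)+\mu},
\label{eq:Q}
\end{equation}
where the logarithm has imaginary part between $0$ and $\pi$. It is analytic in the upper half-plane. It equals $-(1+2c\mu/\pi)/x+O(x^{-2})$ at infinity and $\mu/(1-x)$ plus logarithmic terms near $x=1$. Its singularity at $x=-1$ is integrable.

We integrate $QF$ along the real axis, pass above $x=1$ on a small semicircle, and close the contour with a large one. By (iii) and dominated convergence, the semicircles contribute $i\pi\mu\av m$ and $-i(\pi+2c\mu)$, respectively. Hence
\begin{equation}
\mathrm{P}\!\!\int_{-\infty}^\infty\im(QF)\,dx=\pi+2c\mu-\pi\mu\av m .
\label{eq:contour}
\end{equation}
Appendix~\ref{app:sign} shows from (i) and (ii) that the left-hand side is at least $\int_{-1}^1(\im F+c\re F)\,dx$. Subtracting $2c$ gives
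\[
\int_{-1}^1H\,dx\le\frac\pi2\left(1+\mu^2-2\mu\av m\right).
\]
This is Eq.~\eqref{eq:rule}, because $|A|^2=1-m^2$.

\section{Synchronization transitions}\label{sec:trans}

The KM with degree-frequency correlation on an annealed network is~\cite{Coutinho,Song20}
\begin{equation}
\dot\theta_i=k_i+K\sum_{j=1}^N\frac{k_ik_j}{N\bar k}\sin(\theta_j-\theta_i).
\label{eq:KM}
\end{equation}
Its order parameter is $Z=(N\bar k)^{-1}\sum_jk_je^{i\theta_j}$. As in Ref.~\onlinecite{Song21}, we measure the coupling by $J=K/K_c=\pi K/4$. Each oscillator obeys Eq.~\eqref{eq:driven} with $A=KZ$, and at all times
\begin{equation}
\frac1N\sum_i\dot\theta_i=\bar k,\qquad
\frac1N\sum_ik_i\re(A^*e^{i\theta_i})=\frac{\bar k}K|A|^2 .
\label{eq:ids}
\end{equation}
We first treat complete locking, which supplies an upper bound on the transition point. We then prove the matching lower bound.

\subsection{Complete locking transition}\label{sec:lock}

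Let $J_L=\pi K_L/4$ be the smallest coupling at which Eq.~\eqref{eq:KM} has a solution with all $\dot\theta_i$ equal.

\begin{theorem}\label{th:lock}
For both samplings,
\begin{equation}
J_L=\bar k^2/4+O(d_N+|\delta|^{3/2}).
\label{eq:JL}
\end{equation}
For every $J>J_L$, there is a locked state that is linearly stable apart from global rotations.
\end{theorem}

The reduction to one equation follows Refs.~\onlinecite{Aeyels,Mirollo}. By Eq.~\eqref{eq:ids}, a locked state has frequency $\Omega=\bar k$. Its phases $\phi_i$ relative to $Z$ satisfy $\alpha\sin\phi_i=\xi_i=1-\bar k/k_i$, where $\alpha=K|Z|$. This requires $\alpha\ge\alpha_0=\max_i|\xi_i|$ and
\begin{equation}
\frac1K\le\Phi(\alpha)\equiv\frac{[\sigma_\alpha(\xi)]}{\bar k\alpha^2},
\end{equation}
with equality when all $\cos\phi_i\ge0$. Conversely, every root of $\Phi(\alpha)=1/K$ with $\alpha\ge\alpha_0$ gives a locked state, because $\sum_ik_i\xi_i=0$. Thus $1/K_L=\max_{\alpha\ge\alpha_0}\Phi(\alpha)$.

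We have $\alpha_0\to1$, $\alpha_0\le1+|\delta|$, and $\Phi(\alpha)\le1/\alpha$. For $\alpha_0\le\alpha\le3$, Eq.~\eqref{eq:sigma} becomes
\begin{multline}
\frac{\bar k^2}\pi\Phi(\alpha)=1-\Psi(\alpha)\\
+O\Big(d_N+|\delta|\sqrt{(\alpha-1)_++|\delta|}\Big).
\label{eq:Phi}
\end{multline}
Here $\Psi=0$ for $\alpha\le1$, and otherwise
\begin{equation}
\Psi(\alpha)=\frac4\pi\int_{1/\alpha}^1\!\sqrt{1-t^2}\,dt\simeq\frac{8\sqrt2}{3\pi}(\alpha-1)^{3/2},
\label{eq:Psi}
\end{equation}
the last form holding as $\alpha\to1$. Equation~\eqref{eq:sigmabound} bounds $\max\Phi$ from above by $\pi/\bar k^2+O(d_N+|\delta|^{3/2})$. Equation~\eqref{eq:Phi} at $\alpha=1+|\delta|$ gives the same bound from below. This proves Eq.~\eqref{eq:JL}.

The Jacobian at a locked state is symmetric. On a perturbation $\{\eta_i\}$, its quadratic form is
\[
-\alpha\sum_ik_i\eta_i^2\cos\phi_i+\frac K{N\bar k}\Big|\sum_ik_i\eta_ie^{i\phi_i}\Big|^2 .
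\]
A global rotation lets us impose $\sum_ik_i\eta_i\cos\phi_i=0$. If all $\cos\phi_i>0$, the Cauchy--Schwarz inequality then makes the form negative whenever $\sum_ik_i(1/\cos\phi_i-2\cos\phi_i)<0$. This sum equals $N\bar k\alpha^2\Phi'(\alpha)$ and decreases strictly with $\alpha$. Hence $\Phi$ has a single maximum, and its largest root is stable for $K>K_L$. This completes the proof.

\subsection{Steady synchronization transition}\label{sec:steady}

Fix $0<r_0<\pi/4$, a tolerance $\epsilon=o(N^{-5/12})$, and a duration $T$ with $T/\sqrt N\to\infty$. We call a solution of Eq.~\eqref{eq:KM} \emph{steady with amplitude $r$} if, on some interval of length $T$, there is a continuously differentiable phase $\chi(t)$ such that
\begin{equation}
|Z(t)-re^{i\chi(t)}|\le\epsilon,\qquad|\dot\chi(t)-\Omega|\le\epsilon,
\label{eq:steady}
\end{equation}
where $\Omega=\av{\dot\chi}$. Nothing is assumed about the initial phases, the value of $\Omega$, or which oscillators are locked. The tolerance may be much larger than $\sqrt{\ln N/N}$, the size of the fluctuations that independent phases produce in $Z$. Let $J_S$ be the infimum of the couplings $J>0$ that admit a steady solution with $r\ge r_0$.

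\begin{theorem}\label{th:steady}
For both samplings and every such choice of $r_0$, $\epsilon$, and $T$,
\begin{equation}
J_S=\bar k^2/4+O(d_N)+o(N^{-1/2}).
\label{eq:JS}
\end{equation}
\end{theorem}

The locked state at $J_L$ is steady, with amplitude at least $\alpha_0/K_L\to\pi/4$. Hence $J_S\le J_L$, and only the lower bound remains.

Take a steady solution. We may assume $K\le3/2$, so that $\alpha=Kr\le2$. Enlarging $\epsilon$ if necessary, we may also assume $\epsilon\ge N^{-0.45}$, so that $d_N$, $\delta$, and $1/T$ are $o(\epsilon)$.

For any real $k\ne0$ and any solution of Eq.~\eqref{eq:driven}, the relative phase $\phi=\theta-\chi$ obeys
\begin{equation}
\dot\phi=k\{\xi-\alpha\sin\phi+p(t)\},
\label{eq:rel}
\end{equation}
where $|p|\le p_0=\epsilon(2+1/|k|)$. For the actual oscillators, $p_0\le3\epsilon$. Averaging $de^{i\phi}/dt$ gives
\begin{equation}
|\xi|\,|\av{e^{i\phi}}|\le\alpha+p_0+\frac2{|k|T}.
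\label{eq:a}
\end{equation}
For constant $p$, Eq.~\eqref{eq:rel} has rotation number $kv_\alpha(\xi+p)$. Comparison with $p=\pm p_0$ therefore gives
\begin{multline}
v_\alpha(\xi-p_0)-\frac{2\pi}{|k|T}\le\frac{\av{\dot\theta}-\Omega}k\\
\le v_\alpha(\xi+p_0)+\frac{2\pi}{|k|T}.
\label{eq:b}
\end{multline}

\emph{Step 1: The collective frequency.}
Put $\Lambda=4(\alpha+4\epsilon)/r_0$. By Eq.~\eqref{eq:a}, oscillators with $|\xi_i|>\Lambda$ have $|\av{e^{i\phi_i}}|\le r_0/4$. Since $|\av{Ze^{-i\chi}}|\ge r_0-\epsilon$, the others carry at least a fraction $r_0/2$ of the total weight. Their $x_i$ lie in an interval of length $4\Lambda/|\Omega|$, so $|\Omega|\le C\Lambda$. Their existence also requires $1-|\Omega|\le\Lambda$. Consequently, $|\Omega|\le C$ and $\alpha\ge1/C$.

Next, we sum Eq.~\eqref{eq:b} with weights $k_i/N$. The middle term becomes $\bar k-\Omega$. Using Eq.~\eqref{eq:sample} and $\int_{-1}^1\xi\,dx=2-\Omega$, we obtain
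\begin{multline*}
\Big|\int_{-1}^1\{\xi-v_\alpha(\xi)\}\,dx\Big|\\
\le\int_{-1}^1\{v_\alpha(\xi+3\epsilon)-v_\alpha(\xi-3\epsilon)\}\,dx+O(\epsilon).
\end{multline*}
The right-hand side is always $O(\sqrt\epsilon)$, and it is $O(\epsilon)$ when $\Omega$ is bounded away from zero.

The function $t-v_\alpha(t)$ is odd and positive for $t>0$. The integral on the left is thus positive for $\Omega\le0$. For $\Omega>0$, it equals $(2/\Omega)\int_{|1-\Omega|}^1\{t-v_\alpha(t)\}\,dt$. It is continuous in $(\alpha,\Omega)$ and vanishes only at $\Omega=2$. Near that point, its modulus is at least $|\Omega-2|/C$. By compactness $\Omega\to2$, and then
\begin{equation}
\Omega=2+O(\epsilon).
\label{eq:Omega}
\end{equation}

We now put $h=\epsilon^{4/5}$, so that $h^{3/2}=\epsilon^2/h=o(N^{-1/2})$, and distinguish two cases.

\emph{Step 2: Large amplitude, $\alpha>1-h$.}
Call oscillator $i$ an edge oscillator if $|\xi_i|>\alpha-3\epsilon$. By Eq.~\eqref{eq:Omega}, $\xi_i=x_i+O(\epsilon)$. An edge oscillator therefore has $|x_i|\ge1-2h$ and $\big||\xi_i|-\alpha\big|\le2h$, and the edge oscillators have total weight $O(h)$.

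By Eq.~\eqref{eq:b}, $|\av{\dot\theta_i}-\Omega|$ is at most $Ck_i\sqrt h$ for edge oscillators and at most $2\pi/T$ for the rest. Summing over $i$ sharpens Eq.~\eqref{eq:Omega} to
\begin{equation}
\Omega=\bar k+o(N^{-1/2}).
\label{eq:Omega2}
\end{equation}

For an edge oscillator, with $\pm$ the sign of $\xi$, Eq.~\eqref{eq:rel} implies
\begin{multline*}
\frac1k\frac d{dt}\ln(1+h\mp\sin\phi)\\
=-\alpha\cos\phi\mp\cos\phi\,\frac{\xi\mp\alpha(1+h)+p}{1+h\mp\sin\phi}.
\end{multline*}
The numerator is $O(h)$, and $|\cos\phi|/(1+h\mp\sin\phi)\le(2h)^{-1/2}$. The time average of the left-hand side is $O(T^{-1}\ln N)$. Hence $\av{\re(A^*e^{i\theta_i})}=O(\sqrt h)$.

For any other oscillator, $\av{A^*e^{i\theta_i}}$ has modulus at most $a=\av{|A|}$. Its imaginary part is $1-\av{\dot\theta_i}/k_i=\xi_i+O(1/T)$. Its real part is therefore at most $\sigma_{a'}(\xi_i)$, where $a'^2=a^2+C/T$.

We insert these bounds into Eq.~\eqref{eq:ids} and use $a^2\le\av{|A|^2}$:
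\[
\bar ka^2/K\le[\sigma_{a'}(\xi)]+O(h^{3/2}).
\]
Equations~\eqref{eq:sigmabound} and \eqref{eq:Omega2} then give
\begin{equation}
\bar k/K\le\pi/\bar k+O(d_N)+o(N^{-1/2}).
\label{eq:final}
\end{equation}

\emph{Step 3: Smaller amplitude, $\alpha\le1-h$.}
Now $|A|<1$, and Sec.~\ref{sec:rule} applies. Equations~\eqref{eq:rot} and \eqref{eq:ids} give $|[\re F-1]|\le2\pi/T$. Together with Eq.~\eqref{eq:lyap}, this yields
\begin{equation}
(\bar k/K)\av{|A|^2}\le[H]+C/T.
\label{eq:discrete}
\end{equation}
The function $H$ depends on the trajectory and need not be smooth uniformly in $N$. Nevertheless, Appendix~\ref{app:sample} proves that
\begin{equation}
[H]\le\int_{-1}^1H\,dx-\frac\pi4\alpha^2\delta+O(d_N)+o(N^{-1/2}).
\label{eq:Hsample}
\end{equation}

We apply the sum rule \eqref{eq:rule}. Since $|m-\mu|\le|m^2-\mu^2|/\mu\le C\epsilon/\sqrt h$, its last term is $o(N^{-1/2})$. Dividing by $\av{|A|^2}=\alpha^2+O(\epsilon)$, which is bounded away from zero, we find
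\[
\bar k/K\le\pi/2-\pi\delta/4+O(d_N)+o(N^{-1/2}).
\]
Because $\pi/2-\pi\delta/4\le\pi/(2+\delta)$, Eq.~\eqref{eq:final} holds in this case too.

Equation~\eqref{eq:final} states that $J\ge\bar k^2/4-O(d_N)-o(N^{-1/2})$. This completes the proof of Theorem~\ref{th:steady}.

The leading term, $K=\bar k^2/\pi$, is what one obtains by inserting the sample mean into the mean-field formula $2/\{\pi\bar kP_d(\bar k)\}$ of Peron and Rodrigues~\cite{Peron}. That formula was derived for an infinite system. Theorems~\ref{th:lock} and \ref{th:steady} show that at $\gamma=3$ it also captures the leading finite-size effect.

\section{Finite-size scaling}\label{sec:fss}

Let $J_c(N)$ stand for either $J_L$ or $J_S$. Since $\bar k^2/4=1+\delta+\delta^2/4$, the two theorems and Eqs.~\eqref{eq:random} and \eqref{eq:regular} give
\begin{equation}
\frac{J_c(N)-1}{w_N}\Rightarrow G.
\label{eq:main}
\end{equation}
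For random sampling,
\begin{equation}
w_N=\sqrt{\ln N/N},\qquad G\sim\mathcal N(0,1),
\end{equation}
and for regular sampling,
\begin{equation}
w_N=N^{-1/2},\qquad G=\zeta(\tfrac12)\approx-1.46 .
\end{equation}
Therefore $\bar\nu=2$. For random sampling, the probability that a steady synchronized solution exists at $J=1+uw_N$ tends to $\{1+\operatorname{erf}(u/\sqrt2)\}/2$.

The same scale governs the order parameter. At $J=1+uw_N$ with $u>G$, the stable locked state satisfies $\Phi(\alpha)=1/K$. Equation~\eqref{eq:Phi} first shows that $\alpha\to1$, and then that $\Psi(\alpha)=\{u-G+o(1)\}w_N$. With Eq.~\eqref{eq:Psi} and $r=\pi\alpha/(4J)$, we obtain
\begin{equation}
\frac{r-\pi/4}{w_N^{2/3}}\Rightarrow\frac\pi4\Big(\frac{9\pi^2}{128}\Big)^{1/3}(u-G)^{2/3}.
\end{equation}
This is the finite-size scaling form with $\beta/\bar\nu=1/3$. For $u\to\infty$, it reproduces the known infinite-system amplitude~\cite{Pazo,Song20}.

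For random sampling, the error in Theorem~\ref{th:lock} cannot be reduced. The maximizer of $\Phi$ tends to $1$ by Eq.~\eqref{eq:Phi}. As $(\alpha,\Omega)\to(1,2)$, the derivative $\partial_x\sigma_\alpha(\xi)$ tends to $\sigma_1'$ in $L^{5/3}$, since it converges almost everywhere and is bounded in $L^{7/4}$. The $O(d_N)$ term in Eq.~\eqref{eq:sigma} is thus $[\sigma_1]-\pi/2+o(d_N)$, both at the maximizer and at $\alpha=1+|\delta|$. Using $k\sigma_1(x)=2\sqrt{k-1}$, we find
\[
J_L-\frac{\bar k^2}4=1-\frac4{\pi N}\sum_i\sqrt{k_i-1}+o(N^{-1/2}).
\]
The first two moments of $\sqrt{k-1}$ are $\pi/4$ and $1$. Hence $\sqrt N(J_L-\bar k^2/4)$ is asymptotically normal, with mean zero and variance $16/\pi^2-1$.

The ML value $1/\bar\nu=0.378\pm0.021$~\cite{Song21} is therefore not the asymptotic exponent of either transition point. Slow convergence may account for part of the difference. For random sampling, the local slope of $w_N$ is $1/2-1/(2\ln N)$, which lies between about $0.41$ and $0.44$ for the sizes $200\le N\le3200$ quoted in that work. We do not claim to derive the value $0.378$, because the crossing point of a classifier also depends on its training.

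\section{Conclusion}\label{sec:concl}

We determined the finite-size scaling of the HST in the annealed KM with degree-frequency correlation at $\gamma=3$. The transition point of a sample is $\bar k^2/4$ to within $O(N^{-1/2})$, whether it is defined by complete locking or by steady synchronization of any macroscopic amplitude. This gives $\bar\nu=2$, a Gaussian law of width $\sqrt{\ln N/N}$ for random degrees, and the shift $\zeta(1/2)N^{-1/2}$ for regular degrees. These laws can serve as a benchmark for ML estimates of critical exponents.

Our theorems concern the existence of synchronized solutions. They do not show that random initial phases reach the locked state above the threshold. Nor do they treat strongly oscillating order parameters, amplitudes that vanish as $N\to\infty$, or quenched sparse networks. The sum rule holds for any field with $|A|<1$ and may be useful for some of these questions.

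\medskip
\noindent{\bf Data availability}: This work is analytical and generated no data.

\appendix

\section{Signs of the multiplier}\label{app:sign}

We evaluate $\im(QF)=\re Q\,\im F+\im Q\,\re F$ on the real axis, writing $S=S_\alpha$ and $\sigma=\sigma_\alpha$. By property (ii), $\im F\ge0$ for $x<1$ and $\im F\le0$ for $x>1$.

For $|x|>1$, $Q$ is real. If $x>1$, then $S\ge x-1$ and the logarithm in Eq.~\eqref{eq:Q} is negative, so $Q\le0$. If $x<-1$, then $|S|\le1-x$ and the logarithm is positive, so $Q\ge0$. In both cases, $\im(QF)\ge0$.

For $\alpha<|x|<1$, we have $\im Q=c$ and
\[
\re Q-1=\frac S{1-x}-\frac{1+\mu}2\operatorname{artanh}\frac S\mu .
\]
If $x>0$, then
\[
\operatorname{artanh}\frac S\mu\le\frac S{\sqrt{\mu^2-S^2}}=\frac S{\sqrt{1-x^2}}\le\frac S{1-x}.
\]
If $x<0$, then $S<0$ and $\tfrac12(1+\mu)\operatorname{artanh}(|S|/\mu)\ge|S|\ge|S|/(1-x)$. Thus $\re Q\ge1$ in both cases, and $\im(QF)\ge\im F+c\re F$.

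For $|x|<\alpha$, we have $\re Q=1$. With $\tau=\arctan(\sigma/\mu)$,
\[
b(x)\equiv(1-x)(\im Q-c)=\sigma-\tfrac12(1+\mu)(1-x)\tau .
\]
Since $\re F=(1-x)\rho/2$, it remains to show that $\int_{-\alpha}^\alpha b\rho\,dx\ge0$. Integration by parts gives
\[
\int_{-\alpha}^\alpha\tau\,dx=\int_{-\alpha}^\alpha\frac{\mu x^2\,dx}{\sigma(1-x^2)}=\pi(1-\mu).
\]
Also $\int\sigma\,dx=\pi(1-\mu^2)/2$, and $x\tau$ is odd. Hence $\int b\,dx=0$.

The half-angle formula gives $\arctan t\le2t/(1+\sqrt{1+t^2})$ for $t\ge0$. Therefore, for $0\le x<\alpha$,
\[
\sigma/\tau\ge\tfrac12\big(\mu+\sqrt{1-x^2}\big)\ge\tfrac12(1+\mu)(1-x),
\]
so that $b\ge0$ there. On $(-\alpha,0)$, the ratio $b/\tau$ increases with $x$, because $\sigma/\tau$ increases with $\sigma$. Thus $b$ changes sign once, from negative to positive, at some point $x_0$. As $\rho$ increases with $x$,
\[
\int b\rho\,dx=\int b\,\{\rho-\rho(x_0)\}\,dx\ge0 .
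\]
Adding the three regions gives the bound used after Eq.~\eqref{eq:contour}.

\section{Sampling of the response function}\label{app:sample}

We prove Eq.~\eqref{eq:Hsample} under the assumptions of Step~3. Put $y=N^{-0.52}$ and $s=(c+i)y$.

\emph{Moving off the real axis.}
Regard $F$ for a moment as a function of $k$. For $\lambda>1$, the function $\re\{\lambda F(\lambda k)-F(k)\}$ is bounded and harmonic in the upper half-plane. Its boundary values $\{\rho(\lambda k)-\rho(k)\}/k$ are nonnegative, so it is nonnegative everywhere. Differentiating at $\lambda=1$ and returning to $x$, we obtain $\re\{F+(1-x)F'\}\ge0$. Since $\re F\le2$ and $|F'|\le1/\im x$ by Cauchy's estimate,
\[
(1-\re x)\re F'\ge-3 .
\]
The derivative of $H$ in the direction $c+i$ is $(1+c^2)\re F'$. Consequently, for $-1\le x<1$,
\[
H(x)\le H(x+s)+C\min\{1,y/(1-x)\}.
\]
For $1-x<4y$, this simply follows from the boundedness of $H$.

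The weighted sum of the last term is $O(y\ln N)$. For random sampling, this follows by taking the expectation, and for regular sampling, from $N^{-1}\sum_ik_i^2=O(\ln N)$. By Cauchy's theorem and the boundedness of $F$, the shift by $s$ changes $\int_{-1}^1H\,dx$ by $O(y)$. Both errors are $o(N^{-1/2})$. It therefore suffices to estimate $\mathcal E(H)$, where
\[
\mathcal E(f)=[f(\cdot+s)]-\int_{-1}^1f(x+s)\,dx .
\]

\emph{The stationary part.}
Write $F=F_0+\Delta$, where $F_0=1-x+S_\alpha(x)$ is bounded and analytic. Equation~\eqref{eq:sample} gives
\[
\mathcal E(F_0-1)=(\mu-1)\delta+O(d_N+|\delta|\sqrt y).
\]
Its leading contribution to $\mathcal E(H)$ is $c(\mu-1)\delta=-\pi\alpha^2\delta/4$, as required. It remains to prove that $\mathcal E(\Delta)=o(N^{-1/2})$.

\emph{Size of the remainder.}
Let $\|f\|^2=\pi^{-1}\int_{\mathbb R}|f|^2(1+x^2)^{-1}dx$. We average Eq.~\eqref{eq:b} over initial phases and use Eq.~\eqref{eq:Omega}. For real $x$, with $\epsilon'=C\epsilon(1+|x|)$, this gives
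\[
|\re\Delta|\le v_\alpha(x+\epsilon')-v_\alpha(x-\epsilon')+\epsilon'.
\]
On $|x|\le3$, this bound is $O(\sqrt\epsilon)$ and its integral is $O(\epsilon)$. The integral of its square is thus $O(\epsilon^{3/2})$. On $|x|\ge3$, the bound is at most $C\epsilon|x|$.

For $|x|\ge3$, Eq.~\eqref{eq:a} also gives $|F-1|\le C(1/|x|+\epsilon)$, while $|F_0-1|\le C/|x|$. We use the first bound for $|x|\le\epsilon^{-1/2}$ and the second beyond. The result is $\|\re\Delta\|\le C\epsilon^{3/4}$.

Parseval's identity, applied after mapping the half-plane to the disk, gives $\|\im\Delta-\im\Delta(i)\|\le\|\re\Delta\|$. Moreover, $\im\Delta=\im F$ is nonnegative on $x<-1$ and nonpositive on $x>1$. Each of these half-lines has measure $1/4$ in our norm, so $|\im\Delta(i)|\le2\|\re\Delta\|$. Hence
\begin{equation}
\|\Delta\|\le C\epsilon^{3/4}=o(N^{-5/16}).
\label{eq:Delta}
\end{equation}

\emph{Sampling of the remainder.}
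Let $P_y(t)=y/\{\pi(t^2+y^2)\}$. The Poisson formula gives $\mathcal E(\Delta)=\int\Delta(t+cy)\Pi(t)\,dt$, where
\[
\Pi(t)=[P_y(t-\cdot)]-\int_{-1}^1P_y(t-x)\,dx
\]
depends only on the degrees. By the Cauchy--Schwarz inequality,
\[
|\mathcal E(\Delta)|\le C\|\Delta\|\,\Gamma,\qquad\Gamma^2=\int(1+t^2)\Pi^2\,dt .
\]
Note that $\int(1+t^2)P_y(t-x)^2\,dt\le C/y$ for $|x|\le1$.

For random sampling, discard all degrees above $N$. With probability at least $1-1/N$, there are none. The mean of the truncated weighted sum is the integral over $[-1,1-2/N]$. Adding the variance and the squared bias, we obtain
\[
\mathbb E\,\Gamma^2\le\frac Cy\Big(\frac{2\ln N}N+\frac1{N^2}\Big)
\]
for the truncated sum.

For regular sampling, Eq.~\eqref{eq:sample} gives $\Pi(t)=\delta P_y(t-1)+\int D(x)P_y'(t-x)\,dx$. We use Young's inequality for $|t|\le2$ and $|P_y'(t-x)|\le C|t|^{-3}$ otherwise. This yields $\Gamma\le C(|\delta|y^{-1/2}+\|D\|_2/y)$.

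In both cases, $\Gamma=O(N^{-0.23})$. With Eq.~\eqref{eq:Delta}, we conclude that $\mathcal E(\Delta)=O(N^{-0.54})$, which proves Eq.~\eqref{eq:Hsample}.

\end{document}
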